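\documentclass[12pt]{iopart}

\usepackage{iopams}

\newcommand{\ud}{{\rm d}}
\newcommand{\ui}{{\rm i}}
\newcommand{\ue}{{\rm e}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Av}{{\mathbb E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title[Two-point correlations in the GOE-GSE crossover]{Two-point correlations
in the orthogonal-symplectic crossover from periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the oscillatory asymptotics of the two-point correlation function of
time-reversal invariant chaotic systems with spin $1/2$, for spin-orbit
coupling of arbitrary strength and anisotropy. The spin need not equilibrate
before the Heisenberg time. Under the standard hypotheses of periodic orbit
theory we sum the encounters to all orders and obtain the amplitude of the
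leading oscillatory term exactly, as a function of the three spin diffusion
constants. No cut-off or adjustable constant appears. A single formula contains
the orthogonal, unitary and symplectic asymptotics and the crossovers between
them. For isotropic coupling the amplitude reduces to an error function.
\end{abstract}

\maketitle

The level statistics of a classically chaotic quantum system are expected to
depend only on its symmetries \cite{BGS}. In a time-reversal invariant system
with spin $1/2$ the levels form Kramers doublets. These should follow the
Gaussian orthogonal ensemble (GOE) if the spin is decoupled, and the Gaussian
symplectic ensemble (GSE) if spin-orbit coupling is strong. For a Hamiltonian
$H_0+\frac{\hbar}{2}\vec\sigma\cdot\vec C$ the coupling enters the trace
formula \cite{Gut,BolKep98} through a weight attached to each periodic orbit,
\begin{equation}
\label{trace}
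  d(E) \sim \bar d(E) + \frac{1}{\pi\hbar}\,\re\sum_\gamma T_\gamma F_\gamma\,
  \Tr u_\gamma\;\ue^{\ui S_\gamma(E)/\hbar} .
\end{equation}
Here $S_\gamma$, $T_\gamma$ and $F_\gamma$ are the action, period and stability
amplitude, and repetitions are omitted. The matrix $u_\gamma\in{\rm SU}(2)$
results from integrating $\dot u=-\frac{\ui}{2}\vec\sigma\cdot\vec C\,u$ along
$\gamma$. We measure energies in units of the mean spacing $2/\bar d$ of the
doublets and times in units of the Heisenberg time $T_H=\pi\hbar\bar d$. By
$R_2(s)$ we denote the connected two-point function of the doublets at
separation $s>0$.

If the spin equilibrates quickly, the diagonal approximation
\cite{HanOzo,Ber} gives the leading non-oscillatory term of the GSE
\cite{BolKep99}. Keppeler \cite{Kep} removed Kramers' degeneracy from the
quantization condition in the method of Bogomolny and Keating \cite{BogKea}. He
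obtained in addition a term proportional to $\cos(2\pi s)/s$, whose amplitude
depends on an undetermined cut-off time. Orbits differing in encounters
\cite{SieRic,Mul05}, combined with the Riemann-Siegel lookalike formula
\cite{BerKea,KeaMul}, later gave the complete two-point functions of spinless
systems \cite{Heu,Mul09}. Braun \cite{Bra} extended this to the GSE, where he
recovered the term $\cos(2\pi s)/(4s)$ by Borel summation.

Much less is known when the spin relaxes on the scale of $T_H$. Nagao and Saito
\cite{NagSai} modelled this situation by Brownian motion of the spin and
calculated the first terms of the form factor at small times. Coupling along a
single axis is equivalent to the crossover from the GOE to the unitary ensemble
(GUE). That case was solved by Pandey and Mehta \cite{PanMeh} and treated
semiclassically in \cite{Sai}. To our knowledge the oscillatory terms in the
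crossover from the GOE to the GSE have not been calculated, either from periodic
orbits or in random matrix theory. The purpose of this Letter is to calculate
them, and thus to remove the requirement of fast spin equilibration from
\cite{Kep,Bra}.

We use three hypotheses, each of which is standard in the works just cited.

(H1) The translational motion is hyperbolic and mixing, with no degeneracy of
actions beyond time reversal. Along a long trajectory $u$ performs Brownian
motion on ${\rm SU}(2)$.

(H2) Correlations between orbits are those of the diagonal approximation and of
encounters. They are evaluated by the rules of \cite{Mul09,NagSai,Sai}, which we
restate below.

(H3) Real spectral determinants obey the Riemann-Siegel lookalike formula, used
as in \cite{KeaMul,Mul09}.

Since $\vec C$ is odd under time reversal, the classical correlation matrix
$\int_0^\infty\langle C_k(T)C_l(0)\rangle\,\ud T$ is symmetric. We choose the
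spin axes along its principal axes, call its eigenvalues $D_k$ and set
\begin{equation}
\fl
  \lambda_k=\frac{D_kT_H}{2},\qquad \Lambda=\lambda_1+\lambda_2+\lambda_3,\qquad
  \mu_0=0,\qquad \mu_k=\frac{\Lambda-\lambda_k}{\pi}\quad(k=1,2,3).
\end{equation}
Let $e_0=1$ and $e_k=-\ui\sigma_k$ be the quaternion units. The Brownian motion
has generator $2\sum_k\lambda_k\partial_{\theta_k}^2$, where $\theta_k$
parametrizes $\exp(\theta_ke_k/2)$. Hence
\begin{equation}
\label{relax}
  \langle u\,e_\alpha u^{-1}\rangle_t=\ue^{-2\pi\mu_\alpha t}e_\alpha,
  \qquad \alpha=0,\dots,3 .
\end{equation}
We let $\hbar\to0$ at fixed $\lambda_k$ and then $s\to\infty$. In the second
limit either (i) all $\lambda_k$ stay fixed, or (ii) some of them grow in
proportion to $s$ and the others stay fixed. The setting of \cite{Kep,Bra}
corresponds to $\lambda_k/s\to\infty$.

We will find $R_2=R^{(0)}+R^{(1)}+R^{(2)}$, where $R^{(j)}$ oscillates with
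frequency $2\pi j$. In both regimes
\begin{eqnarray}
\label{R0}
  R^{(0)}(s)=-\frac{1}{4\pi^2}\,\re\sum_{\alpha=0}^3\frac{1}{(s+\ui\mu_\alpha)^2}
  +\Or(s^{-3}),\\
\label{R1}
  R^{(1)}(s)=\frac{a(\lambda)^2}{2\pi^4\,s\prod_{k=1}^3(s^2+\mu_k^2)^{1/2}}
  \left[\cos(2\pi s)+\Or(s^{-1})\right],
\end{eqnarray}
while $R^{(2)}$ is $\Or(s^{-16})$ in regime (i) and $\Or(s^{-4})$ in regime
(ii). Equation (\ref{R0}) is the familiar diagonal approximation. Our main
result is (\ref{R1}), with the amplitude
\begin{equation}
\label{amp}
  a(\lambda)=\ue^{-\Lambda/2}\;\Av\left[\cosh g_1\cosh g_2\cosh g_3\right].
\end{equation}
Here $g_1,g_2,g_3$ are the singular values of a real $3\times3$ matrix $g$ whose
entries $g_{kl}$ are independent centred Gaussians of variance $\lambda_k$. For
isotropic coupling, $\lambda_k=\lambda$, this becomes
\begin{equation}
\label{iso}
  a=\left(1+\frac{5\lambda}{2}\right)\ue^{-\lambda}
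  +\frac{\sqrt{\pi\lambda}}{4}\,(3+8\lambda)\,{\rm erf}\sqrt\lambda .
\end{equation}
In regime (i) the method determines every order in $1/s$. With
$\cD=\sum_k\lambda_k\,\partial/\partial\lambda_k$ the first two terms are
\begin{equation}
\label{next}
  R^{(1)}(s)=a^2\,\frac{\cos(2\pi s)}{2\pi^4s^4}
  -\left[(\cD-1)a^2\right]\frac{2\sin(2\pi s)}{\pi^5s^5}+\Or(s^{-6}).
\end{equation}

The derivation has four steps. We first write $R_2$ as a sum of six periodic
orbit series. Secondly, we identify each series with the expansion of a matrix
integral. Thirdly, we separate the orbit correlations between the two energies
from those at a single energy. The latter are not small, and in the last step we
sum them exactly.

Following the idea of \cite{Kep}, we remove Kramers' degeneracy before imposing
reality. Let $\Delta(x)$ be the spectral determinant with one zero for each
doublet, $x$ being the offset from a reference energy $E$. For ${\rm Im}\,x>0$,
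integrating (\ref{trace}) gives
\begin{equation}
\label{Delta}
\fl
  \Delta^+(x)\propto\exp\Big(-\frac{\ui\pi}{2}\bar N(E)-\ui\pi x
  -{\sum_\gamma}'F_\gamma\,\Tr u_\gamma\;
  \ue^{\ui S_\gamma/\hbar+2\pi\ui xt_\gamma}\Big),\qquad t_\gamma=T_\gamma/T_H .
\end{equation}
Here $\ud\bar N/\ud E=\bar d$, and the sum contains one orbit from each
time-reversed pair. In the lower half plane one has
$\Delta^-(x)=\overline{\Delta^+(\bar x)}$. We use the energy average
\begin{equation}
\label{Z}
  \cZ=\left\langle\frac{\Delta(c_1)\Delta(c_2)\,\Delta(c_3)\Delta(c_4)}
  {\Delta(w)^2\,\Delta(w')^2}\right\rangle,\qquad
  w=\frac s2+\ui0,\quad w'=-\frac s2-\ui0 .
\end{equation}
The logarithmic derivative of $\Delta$ is the trace of the resolvent. Therefore,
with $c_1=c_2=w+\xi$ and $c_3=c_4=w'+\xi'$,
\begin{equation}
\label{RfromZ}
  R_2(s)=\frac{1}{8\pi^2}\,\re
  \left.\frac{\partial^2\cZ}{\partial\xi\,\partial\xi'}\right|_{\xi=\xi'=0}
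  -\frac12 .
\end{equation}
We keep the $c_j$ distinct until the end.

By (H3), each factor in the numerator of (\ref{Z}) is replaced by
$\Delta^++\Delta^-$. As in \cite{Mul09}, the truncation of the pseudo-orbit sums
is dropped, and each term is evaluated at complex energies and then continued.
The phase $\bar N(E)$ must cancel, so only the six terms with two $\Delta^+$ and
two $\Delta^-$ in the numerator survive. Each has the form
\begin{equation}
\label{term}
  \Big\langle\prod_a\Delta^+(x_a)^{m_a}\prod_b\Delta^-(y_b)^{m_b}\Big\rangle ,
\end{equation}
with multiplicities $1$ or $-2$ and with $\sum_am_a=\sum_bm_b=0$. We call the
$x_a$ plus energies and the $y_b$ minus energies.

From (\ref{relax}) we have
$\langle(\Tr u)^2\rangle_t=\sum_\alpha\ue^{-2\pi\mu_\alpha t}$. The sum rule
\cite{HanOzo} replaces $\sum'_\gamma|F_\gamma|^2$ by $\int\ud t/(2t)$. The
diagonal approximation to (\ref{term}) is thus
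\begin{equation}
\label{diag}
  \ue^{-\ui\pi\sum_am_ax_a+\ui\pi\sum_bm_by_b}
  \prod_{a,b}\prod_{\alpha=0}^3\left[\mu_\alpha-\ui(x_a-y_b)\right]^{-m_am_b/2}.
\end{equation}
The lower limit of the time integral cancels because the multiplicities add up
to zero.

According to (H2), the factor (\ref{diag}) is multiplied by one plus a sum over
structures made of $V$ encounters and $L$ links. An $\ell$-encounter has $\ell$
left and $\ell$ right ports. The $j$th left port is joined to the $j$th right
port by a plus strand and, cyclically, to the next right port by a minus strand.
The links pair up all ports, and each link carries one strand of either kind.
The closed strands are the periodic orbits. A plus orbit has the weight
$-\Tr u_\gamma\sum_am_a\ue^{2\pi\ui x_at_\gamma}$, and a minus orbit has the
weight $-\Tr u_\gamma\sum_bm_b\ue^{-2\pi\ui y_bt_\gamma}$. All strands on one
link or encounter share the same Brownian spin matrix, which is inverted for a
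backward traversal. Different links and encounters are independent. The duration
of each link is integrated from $0$ to $\infty$, and for each encounter one
takes the derivative with respect to its duration at zero. Finally, the sum over
labelled structures is divided by $V!$ and by $2\ell$ for each encounter.

For example, let $\lambda_k=0$ and take one energy of each kind, with
multiplicities $p$ and $q$. The three pairings of a single 2-encounter then give
\begin{equation}
\label{two}
\fl
  -\frac{1}{2h}\left[(-2p)^2(-2q)+(-2p)(-2q)^2+(-2p)(-2q)\right]
  =\frac{2pq}{h}\,(2p+2q-1),
\end{equation}
where $h=-2\pi\ui(x-y)$. Every structure is a polynomial in the multiplicities.
We may therefore derive identities between these series for positive integer
multiplicities and insert the actual values afterwards.

We now turn to the second step, which extends the matrix integrals of
\cite{Mul09,Sai} to spin diffusion. Let $X_+$ and $X_-$ be the diagonal matrices
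of plus and minus energies, repeated according to their multiplicities. Denote
their sizes by $p$ and $q$, and put $X={\rm diag}(X_+,X_-)$ and $M=p+q$. For
quaternion matrices we write $\tr=\frac12\Tr$ for the scalar part of the trace,
and $|A|^2=\tr AA^\dagger$. For a $p\times q$ quaternion matrix
$Z=\sum_\alpha Z^\alpha e_\alpha$ define
\begin{equation}
\label{Phi}
\fl
  \Phi=\sum_{\ell\ge1}\frac{(-1)^{\ell-1}}{2\ell}\,
  \Tr\left(\ue^{2\pi\ui tX_+}Z\,\ue^{-2\pi\ui tX_-}\,uZ^\dagger u^{-1}\right)^\ell,
  \qquad
  \cK=\Big(\partial_t+2\sum_k\lambda_k\partial^2_{\theta_k}\Big)\Big|_{t=0,\,u=1}.
\end{equation}
The function $\Phi$ has the form known from the colour-flavour transformation
\cite{Zir}. We claim that Wick's expansion of
$\int\ue^{\cK\Phi}\prod\sqrt2\,\ud Z^\alpha_{ab}$ reproduces the periodic orbit
series.

The term $\ell=1$ of $\cK\Phi$ equals
$-2\pi\sum[\mu_\alpha-\ui(x_a-y_b)](Z^\alpha_{ab})^2$. Its Gaussian integral is
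the product in (\ref{diag}). Using (\ref{relax}) and the completeness of the
$e_\alpha$, we find for the contraction, with spinor indices $i,j,i',j'$,
\begin{equation}
  \left\langle (Z_{ab})_{ij}\,(Z_{ab}^\dagger)_{j'i'}\right\rangle
  =\int_0^\infty\ue^{2\pi\ui(x_a-y_b)t}
  \left\langle u_{ii'}(u^{-1})_{j'j}\right\rangle_t\,\ud t .
\end{equation}
This is the link rule. The identity $\bar z=\sigma_2z^{\rm T}\sigma_2$ for a
quaternion $z$ shows that a contraction of $Z$ with $Z$ is the same link with
one end reversed. The terms $\ell\ge2$ of (\ref{Phi}) have the strands of an
$\ell$-encounter, and $\cK$ is the derivative with respect to its duration.

A pairing with $n$ closed strands thus yields $\prod_\gamma\Tr u_\gamma$, up to
a sign that does not depend on the spin matrices. The sign is supplied by the
quaternionic Wick formula \cite{MulWal,BryPie}. It states that, for quaternions
with independent standard normal components, a pairing with $L$ edges and $n$
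faces in a product of $V$ scalar parts has the weight $4^{L-V}(-2)^{V-L+n}$. The
sign is therefore $(-1)^{V-L+n}$. The vertices contribute $(-1)^{L-V}$ and the
factors $1/(2\ell)$. One minus sign per orbit remains, which establishes the
claim.

The exponent can be summed. Let $P$ be the orthogonal projector onto the span of
the columns of $\left({Z\atop1}\right)$, and let $P_*$ be its value at $Z=0$.
Then $\partial_t\Phi=2\pi\ui\tr X(P-P_*)$ at $t=0$, $u=1$. At $t=0$ one also has
$\Phi(u)-\Phi(1)=\sum_j\log\cos\varphi_j$, where the $\varphi_j$ are the
principal angles between $P$ and $uPu^{-1}$. Since
$|P-uPu^{-1}|^2=2\sum_j\sin^2\varphi_j$, it follows that
$\partial^2_{\theta_k}\Phi=-\frac18|[e_k,P]|^2$. Hence
$\cK\Phi=\cA(P)-\cA(P_*)$, with
\begin{equation}
\label{action}
  \cA(P)=\ui\pi\tr X(2P-1)-\frac14\sum_k\lambda_k\left|[e_k,P]\right|^2 ,
\end{equation}
and $\ue^{\cA(P_*)}$ is the exponential in (\ref{diag}). The invariant measure on
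projectors is
\begin{equation}
\label{measure}
  \ud\nu(P)=\ue^{-2M\tr\log(1+Z^\dagger Z)}\prod\sqrt2\,\ud Z^\alpha_{ab},
\end{equation}
and it is flat for $M=0$. To all orders, then, (\ref{term}) is the formal
Gaussian expansion of $\int\ue^{\cA}\,\ud\nu$ about $P_*$, continued in the
multiplicities. This is the zero-dimensional sigma model with a spin-orbit term
\cite{Efe}, in fermionic replica form.

For the third step we divide the energies into the groups $(c_1,c_2,w)$ and
$(c_3,c_4,w')$. In one of the six terms the first group consists of plus
energies and the second of minus energies. Every link then contributes a factor
$\Or(1/s)$, so that a structure is $\Or(s^{V-L})$. Inserting (\ref{diag}) into
(\ref{RfromZ}) gives (\ref{R0}).

The term $R^{(1)}$ comes from the four terms in which exactly one of $c_1,c_2$
is a minus energy and exactly one of $c_3,c_4$ is a plus energy. If $p_j$ and
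$q_j$ are the total plus and minus multiplicities of group $j$, then
\begin{equation}
\label{pq}
  p_1=-1,\qquad q_1=1,\qquad p_2=1,\qquad q_2=-1 .
\end{equation}
Now there are links within a group, and they are not suppressed at large $s$.
The analogous feature of the GSE sigma model is a manifold of non-standard
saddle points \cite{AndAlt,ASA,KamMez,YurLer}.

A formal Gaussian expansion is independent of the coordinates and may be carried
out in stages. We take $Z$ to contain only the two blocks that connect different
groups, $B$ of size $p_1\times q_2$ and $B'$ of size $p_2\times q_1$. We then
rotate $P$ by an arbitrary unitary quaternion matrix within each group. The
rotation turns $P_*$ into ${\rm diag}(P_1,P_2)$. An infinitesimal rotation with
generators $b_1,b_2$ changes the other two blocks of $Z$ by
$b_1+Bb_2^\dagger B'$ and $b_2+B'b_1^\dagger B$. For $M=0$ the measure is
therefore $\ud\nu(P_1)\,\ud\nu(P_2)\,\ud B\,\ud B'$, up to terms of fourth order
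in $B,B'$. Absorbing the rotations into $B$ and $B'$, we have to second order
\begin{equation}
\label{blocks}
\fl
  P_{11}=P_1+BB^\dagger-B'^\dagger B',\qquad
  P_{22}=P_2+B'B'^\dagger-B^\dagger B,\qquad P_{12}=B+B'^\dagger .
\end{equation}

Consider regime (i). Write the energies as $\pm s/2$ plus offsets. By
(\ref{pq}), the part of $\cA$ proportional to $s$ is
$2\pi\ui s\,(1+|B|^2-|B'|^2+\dots)$. The Gaussian integrals over $B$ and $B'$
give $(-\ui s)^{-2p_1q_2}(\ui s)^{-2p_2q_1}=s^{-4}$. To leading order the rest
of $\cA$ splits into two actions of the form (\ref{action}), one for each group.
The four terms therefore add up to
\begin{equation}
\label{Z1}
  \cZ^{(1)}=\frac{\ue^{2\pi\ui s}}{s^4}
  \left[F(\xi)F(-\xi')+\Or(s^{-1})\right].
\end{equation}
Here $F$ is the sum of the two series of the first group, in which $c_1$ or
$c_2$, respectively, is the minus energy. The second group gives the same
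function, because $P_2\to1-P_2$ reverses the sign of $X$ in (\ref{action}).

In the last step we calculate $F$. Since $q_1=1$, we can write $P_1=vv^\dagger$
with a unit vector $v$ of quaternions $v_1,\dots,v_M$, where $M$ now denotes the
total multiplicity of the first group. Write
$v^\dagger e_kv=\sum_lG_{kl}e_l$. Then $|[e_k,P_1]|^2=2-2\sum_lG_{kl}^2$, and
the spin term can be linearized with the Gaussian matrix $g$ of (\ref{amp}),
\begin{equation}
\label{HS}
\fl
  \exp\Big(-\frac14\sum_k\lambda_k|[e_k,P_1]|^2\Big)
  =\ue^{-\Lambda/2}\,\Av\exp\Big(\sum_{k,l}g_{kl}G_{kl}\Big)
  =\ue^{-\Lambda/2}\,\Av\exp\Big(\sum_jv_j^{\rm T}Yv_j\Big).
\end{equation}
In the last expression each $v_j$ is regarded as a vector in $\R^4$. This
defines a real symmetric $4\times4$ matrix $Y$, linear in $g$ and independent of
$M$. By rotations on both sides $g$ can be made diagonal, with entries equal to
the $g_k$ up to signs. Then $Y$ is diagonal in the basis $e_\alpha$, with
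eigenvalues $g_1+g_2+g_3$, $g_1-g_2-g_3$ and the cyclic permutations of the
latter. Consequently
\begin{eqnarray}
\label{trY}
  \Tr\ue^Y=4\prod_k\cosh g_k+4\prod_k\sinh g_k,\\
\label{charY}
  \partial_z\det(z-Y)=4\left(z^3-|g|^2z-2\det g\right),
\end{eqnarray}
where $|g|^2=\sum_{k,l}g_{kl}^2$. The second term in (\ref{trY}) is odd under
$g\to-g$. So (\ref{amp}) says that $a=\frac14\ue^{-\Lambda/2}\Av\Tr\ue^Y$.

For projectors of rank one, $\ud\nu$ is induced by the uniform measure on the
sphere $|v|=1$ and has total mass $(2\pi)^{2M-2}/\Gamma(2M)$. We write the
constraint $|v|^2=1$ as an inverse Laplace transform and integrate over $v$. For
arbitrary symmetric matrices $Y_j$ this gives
\begin{equation}
\label{master}
\fl
  \int\exp\Big(\sum_jv_j^{\rm T}Y_jv_j\Big)\,\ud\nu
  =(2\pi)^{2M-2}\oint\frac{\ud z}{2\pi\ui}\,\ue^z\prod_{j=1}^M\det(z-Y_j)^{-1/2},
\end{equation}
with the contour enclosing all singularities. We need $Y_j=2\pi\ui X_{jj}+Y$.

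At each order in the $\lambda_k$ the integrand of (\ref{master}) is $\ue^z$
times a rational function, with poles at $z=2\pi\ui X_{jj}$. The integral is
then a finite sum of exponentials with rational coefficients. By uniqueness of
asymptotic expansions, the residue belonging to $c_1$ is the Gaussian expansion
about the point at which $c_1$ is the minus energy. The same holds for $c_2$. In
particular, both series terminate at each order in the $\lambda_k$.

We now continue these two residues to multiplicity $-2$ for $w$, so that $M=0$.
The factor belonging to $w$ becomes the polynomial $\det(z-Y)$, where offsets
are measured from $w$. There is no pole at $w$. The two residues prescribed by
(H3) are thus all the residues, and they combine into one contour integral,
\begin{equation}
\label{F}
\fl
  F=\frac{\ue^{-\ui\pi(\xi_1+\xi_2)-\Lambda/2}}{4\pi^2}\,
  \Av\oint\frac{\ud z}{2\pi\ui}\,
  \frac{\ue^z\det(z-Y)}
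  {\left[\det(z-2\pi\ui\xi_1-Y)\det(z-2\pi\ui\xi_2-Y)\right]^{1/2}},
\end{equation}
where $\xi_j=c_j-w$. This is an entire function of $\xi_1$, $\xi_2$ and the
$\lambda_k$. The series in the $\lambda_k$ converges, and all singularities at
coinciding energies have cancelled.

For $\xi_1=\xi_2=\xi$ the ratio of determinants is
$1+2\pi\ui\xi\Tr(z-Y)^{-1}+\Or(\xi^2)$. Therefore
\begin{equation}
\label{Flin}
  F(\xi)=\frac{\ui\xi}{2\pi}\,\ue^{-\Lambda/2}\,\Av\Tr\ue^Y+\Or(\xi^2)
  =\frac{2\ui}{\pi}\,a(\lambda)\,\xi+\Or(\xi^2).
\end{equation}
Together with (\ref{Z1}) and (\ref{RfromZ}) this yields (\ref{R1}) in regime
(i).

Each higher order in $1/s$ inserts into the two integrals a finite sum of
products of traces. Each trace is formed from the energies, the $e_k$ and one of
$P_1,P_2$. Such insertions are polynomials in the matrices
$\sum_jv_jv_j^{\rm T}$, one for each energy. They are generated by
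differentiating (\ref{master}) with respect to the $Y_j$. The factor belonging
to $w$ remains a polynomial, so all coefficients are finite at coinciding
energies and follow from the same Gaussian average.

We carry this out for the first correction. Put $\delta=2\ui/(\pi s)$. The
Gaussian averages are $\langle BB^\dagger\rangle=\frac\delta2q_2(1-P_1)$ and
$\langle B'^\dagger B'\rangle=-\frac\delta2p_2P_1$, and similarly for the second
group. With (\ref{pq}) and (\ref{blocks}) they give
\begin{equation}
  \langle2P_{jj}-1\rangle=(1+\delta)(2P_j-1),\qquad j=1,2 .
\end{equation}
To first order the offsets are thus multiplied by $1+\delta$, and the
$\lambda_k$ by $1+2\delta$. The block $P_{12}$ does not contribute to the spin
term. Indeed, $\tr P_je_k=0$ implies
$\langle|[e_k,B]|^2\rangle=\delta p_1q_2$ and
$\langle|[e_k,B']|^2\rangle=-\delta p_2q_1$, and these cancel. There remain the
quartic terms proportional to $s$. They are given by (\ref{two}), with $p=q=-1$,
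$h=-2\pi\ui s$ for $B$ and with $p=q=1$, $h=2\pi\ui s$ for $B'$. Their sum is
$-4\delta$. Hence $a^2$ is replaced by
\begin{equation}
  (1+\delta)^2(1-4\delta)(1+2\delta\cD)\,a^2
  =a^2+2\delta(\cD-1)a^2+\Or(s^{-2}),
\end{equation}
which is (\ref{next}).

In regime (ii) we take the integrals over $P_1$ and $P_2$, which we have just
identified with the series, as the definition of its sum. The spin term is now
kept in the Gaussian weight of $B$ and $B'$. The action is even in $(B,B')$ and
its coefficients are $\Or(s)$. The integration therefore gives a determinant
depending on $P_1$ and $P_2$, with relative corrections $\Or(1/s)$.

The weight (\ref{HS}) confines each $P_j$ to within $\Or(s^{-1/2})$ of the
projectors that commute with those $e_k$ whose $\lambda_k$ are large. These
projectors are complex if one $\lambda_k$ is large, and real otherwise. The
complex unitary group or the real orthogonal group, respectively, acts
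transitively on them and preserves the part of $\cA$ that is of order $s$. To
leading order the determinant is thus constant on this set. It equals its value
at $P_*$, which by (\ref{diag}) and (\ref{pq}) is
\begin{equation}
  \prod_{\alpha=0}^3\left[(\mu_\alpha-\ui s)(\mu_\alpha+\ui s)\right]^{-1/2}
  =\frac1s\prod_{k=1}^3(s^2+\mu_k^2)^{-1/2}.
\end{equation}
By Laplace's method this factor can be taken out of the integrals, with a
relative error $\Or(1/s)$. It replaces $s^{-4}$ in (\ref{Z1}), and we obtain
(\ref{R1}) again.

This error estimate requires that the leading Laplace coefficient of $F'(0)$
survives the continuation to $M=0$. The confining set has codimension $2(M-1)$
or $3(M-1)$, so $a$ must grow like $s$ or $s^{3/2}$, respectively. In the second
case this follows from (\ref{large}) below. In the first case, with $\lambda_3$
large, convexity of $\Tr\ue^Y$ gives
$a\ge\ue^{-(\lambda_1+\lambda_2)/2}a(0,0,\lambda_3)$, and we show below that
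$a(0,0,\lambda_3)=1+\lambda_3$.

In the sixth term $c_1,c_2$ are both minus energies and $c_3,c_4$ are both plus
energies. It oscillates like $\ue^{4\pi\ui s}$, and the blocks $B,B'$ give
$s^{-4}\prod_k(s^2+\mu_k^2)^{-2}$. Every link within a group now carries one
strand of multiplicity $-2$. In Wick's expansion this amounts to replacing the
variables of each group by sixteen anticommuting ones. Each spin term contains
at least two of the twelve variables with $\alpha\ne0$. Each group thus gives a
polynomial of degree at most six in the $\lambda_k$. This yields the stated
bounds on $R^{(2)}$.

It remains to evaluate $a(\lambda)$. We write
$\Tr\ue^Y=\oint\ue^z\,\partial_z\log\det(z-Y)\,\ud z/(2\pi\ui)$ and use
(\ref{charY}). For the factor $1/\det(z-Y)$ we apply (\ref{master}) with $M=2$.
This gives
\begin{equation}
\label{rank2}
\fl
  \frac14\Tr\ue^Y=\left.\left(\partial_t^3-|g|^2\partial_t-2\det g\right)
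  \frac{t^3}{6}\Big\langle\exp\Big(t\sum_{k,l}g_{kl}G_{kl}\Big)\Big\rangle
  \right|_{t=1},
\end{equation}
with the average taken over unit vectors $(v_1,v_2)$. Let $\vec n$ be the
imaginary part of $2v_1\bar v_2$. By the Hopf map, $\vec n$ consists of three
coordinates of a uniform point on $S^4$, so it is uniformly distributed in the
unit ball. The matrix $G$ is the convex combination, with weights $|v_j|^2$, of
the two rotations defined by $v_1$ and $v_2$. These differ by a rotation about
$\vec n$, and one finds
\begin{equation}
  r_k:=\sum_lG_{kl}^2=1-|\vec n|^2+n_k^2,\qquad \det G=1-|\vec n|^2 .
\end{equation}
Put $\rho=\sum_k\lambda_kr_k$ and $\kappa=\sum_k\lambda_k^2r_k$. The average over
$g$ in (\ref{rank2}) produces a factor $\ue^{t^2\rho/2}$ and shifts $g_{kl}$ by
$t\lambda_kG_{kl}$. It thus replaces $|g|^2$ by $3\Lambda+t^2\kappa$ and
$\det g$ by $t^3\lambda_1\lambda_2\lambda_3\det G$, both under the derivative.
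Since $\rho=\Lambda-\pi\sum_k\mu_kn_k^2$, we arrive at
\begin{eqnarray}
\label{ball}
\fl
  a(\lambda)=\frac{1}{8\pi}\int_{|\vec n|\le1}\Pi(\vec n)\,
  \exp\Big(-\frac\pi2\sum_k\mu_kn_k^2\Big)\,\ud^3n,\\
\fl\nonumber
  \Pi=6+27\rho+12\rho^2+\rho^3-3\Lambda(3+\rho)-\kappa(5+\rho)
  -2\lambda_1\lambda_2\lambda_3\left(1-|\vec n|^2\right).
\end{eqnarray}
For isotropic coupling, with $r=|\vec n|$, the exponential is
$\ue^{-\lambda r^2}$ and
\begin{equation}
\fl
  \Pi=6+54\lambda(1-r^2)+2\lambda^2(3-2r^2)(11-12r^2)+8\lambda^3(1-r^2)^2(2-r^2).
\end{equation}
Repeated integration by parts leads to (\ref{iso}).

The result can be tested in three limits, none of which was used in its
derivation. First, $a(0)=1$, and the oscillatory terms in (\ref{next}) become
$\cos(2\pi s)/(2\pi^4s^4)+2\sin(2\pi s)/(\pi^5s^5)$. These are the known GOE
terms \cite{Mul09}.

Secondly, let all $\mu_k$ be large and comparable. Then (\ref{ball}) is
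dominated by $\vec n=0$, where $\Pi\sim2\pi^3\mu_1\mu_2\mu_3$. Hence
\begin{equation}
\label{large}
\fl
  a^2\sim\frac{\pi^4}{2}\,\mu_1\mu_2\mu_3,\qquad
  R^{(1)}(s)\approx\frac{\cos(2\pi s)}{4s}\prod_{k=1}^3
  \left(1+\frac{s^2}{\mu_k^2}\right)^{-1/2}.
\end{equation}
The product is a determinant of massive modes, of the kind found for disordered
metals in \cite{ASA}. For $\mu_k/s\to\infty$ we recover the GSE term, including
the constant $1/4$ that was left open in \cite{Kep}. It arises here from the
Riemann-Siegel lookalike for the reduced determinant, without the Borel
summation of \cite{Bra}.

Thirdly, let $\lambda_1=\lambda_2=0$ and $\lambda_3=\lambda$. Then $g$ has a
single non-zero singular value, the length of a Gaussian vector in $\R^3$. From
$\Av\cosh g_1=(1+\lambda)\ue^{\lambda/2}$ we get $a=1+\lambda$. The exact random
matrix result for this case is \cite{PanMeh}
\begin{equation}
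\fl
  R_2(s)=-\left(\frac{\sin\pi s}{\pi s}\right)^2
  +\frac{1}{\pi^2}\int_0^\pi\ue^{\phi(k)}\sin(ks)\,\ud k
  \int_\pi^\infty\ue^{-\phi(k)}\sin(ks)\,\ud k ,
\end{equation}
with $\phi(k)=\log k+\lambda k^2/(2\pi^2)$, where the normalization of $\lambda$
is fixed by (\ref{R0}). Integrating by parts at $k=\pi$ gives the oscillatory
part
\begin{equation}
\fl
  \re\frac{\ue^{2\pi\ui s}}{2\pi^2s^4}
  \left[\phi'^2+\frac{4\ui}{s}\phi'\phi''+\dots\right],\qquad
  \phi'(\pi)=\frac{1+\lambda}{\pi},\quad\phi''(\pi)=\frac{\lambda-1}{\pi^2}.
\end{equation}
Both terms agree with (\ref{next}) for every $\lambda$. For $\lambda\propto s$
the endpoint contributions give
$\phi'^2\cos(2\pi s)/[2\pi^2s^2(s^2+\phi'^2)]$, in agreement with (\ref{R1}).
The GUE is reached as $\lambda/s\to\infty$.

We add two remarks. By Fourier transformation of (\ref{next}), the third
derivative of the spectral form factor jumps by $4a(\lambda)^2$ at the
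Heisenberg time. For any finite coupling the singularity is therefore of the
orthogonal type. Its strength grows from $4$ to $16\pi\lambda^3$ for large
isotropic coupling, and the logarithmic singularity of the GSE appears only in
the limit.

The second remark concerns the cut-off time $T$ of \cite{BogKea,Kep}. Suppose
that $n$ of the four components in (\ref{relax}) are undamped and the others
relax at once. If the sum rule is taken at face value, the Gaussian ansatz of
those papers gives $2\cos(2\pi s)(2\pi\ue^{C}sT/T_H)^{-n}$, where $C$ is Euler's
constant. Agreement with (\ref{R1}) requires $\ue^CT/T_H=1/\sqrt2$, $1$ and
$4/\pi$ for $n=4$, $2$ and $1$. No cut-off that is independent of the coupling
can thus reproduce the amplitude.

In conclusion, periodic orbit theory determines the oscillatory part of the
two-point function of systems with spin $1/2$ at every strength and anisotropy
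of spin-orbit coupling. The leading term is given by (\ref{R1}) and (\ref{amp}),
and the GSE asymptotics of \cite{Kep} is one of its limits. The derivation rests
on (H1)--(H3) and, in regime (ii), on the stated summation of the series. As in
the earlier work, these hypotheses have not been proved for an individual
Hamiltonian. A closed form of $R_2(s)$ at finite $s$ in this crossover remains
to be found.

\section*{References}

\begin{thebibliography}{99}

\bibitem{BGS}
O.~Bohigas, M.-J.~Giannoni and C.~Schmit: {\em Characterization of chaotic
quantum spectra and universality of level fluctuation laws\/}, Phys. Rev. Lett.
{\bf 52} (1984) 1.

\bibitem{Gut}
M.~C.~Gutzwiller: {\em Periodic orbits and classical quantization conditions\/},
J. Math. Phys. {\bf 12} (1971) 343.

\bibitem{BolKep98}
J.~Bolte and S.~Keppeler: {\em Semiclassical time evolution and trace formula
for relativistic spin-1/2 particles\/}, Phys. Rev. Lett. {\bf 81} (1998) 1987.

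\bibitem{HanOzo}
J.~H.~Hannay and A.~M.~Ozorio de Almeida: {\em Periodic orbits and a correlation
function for the semiclassical density of states\/}, J. Phys. A {\bf 17} (1984)
3429.

\bibitem{Ber}
M.~V.~Berry: {\em Semiclassical theory of spectral rigidity\/}, Proc. R. Soc.
London A {\bf 400} (1985) 229.

\bibitem{BolKep99}
J.~Bolte and S.~Keppeler: {\em Semiclassical form factor for chaotic systems
with spin 1/2\/}, J. Phys. A {\bf 32} (1999) 8863.

\bibitem{Kep}
S.~Keppeler: {\em Two-point correlations of the Gaussian symplectic ensemble
from periodic orbits\/} (2000), arXiv:nlin/0009041.

\bibitem{BogKea}
E.~B.~Bogomolny and J.~P.~Keating: {\em Gutzwiller's trace formula and spectral
statistics: beyond the diagonal approximation\/}, Phys. Rev. Lett. {\bf 77}
(1996) 1472.

\bibitem{SieRic}
M.~Sieber and K.~Richter: {\em Correlations between periodic orbits and their
r\^ole in spectral statistics\/}, Phys. Scr. {\bf T90} (2001) 128.

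\bibitem{Mul05}
S.~M\"uller, S.~Heusler, P.~Braun, F.~Haake and A.~Altland: {\em Periodic-orbit
theory of universality in quantum chaos\/}, Phys. Rev. E {\bf 72} (2005) 046207.

\bibitem{BerKea}
M.~V.~Berry and J.~P.~Keating: {\em A rule for quantizing chaos?\/}, J. Phys. A
{\bf 23} (1990) 4839.

\bibitem{KeaMul}
J.~P.~Keating and S.~M\"uller: {\em Resummation and the semiclassical theory of
spectral statistics\/}, Proc. R. Soc. A {\bf 463} (2007) 3241.

\bibitem{Heu}
S.~Heusler, S.~M\"uller, A.~Altland, P.~Braun and F.~Haake: {\em Periodic-orbit
theory of level correlations\/}, Phys. Rev. Lett. {\bf 98} (2007) 044103.

\bibitem{Mul09}
S.~M\"uller, S.~Heusler, A.~Altland, P.~Braun and F.~Haake: {\em Periodic-orbit
theory of universal level correlations in quantum chaos\/}, New J. Phys.
{\bf 11} (2009) 103025.

\bibitem{Bra}
P.~Braun: {\em Beyond the Heisenberg time: semiclassical treatment of spectral
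correlations in chaotic systems with spin 1/2\/}, J. Phys. A {\bf 45} (2012)
045102, arXiv:1110.4567.

\bibitem{NagSai}
T.~Nagao and K.~Saito: {\em Semiclassical approach to parametric spectral
correlation with spin 1/2\/} (2007), arXiv:0707.2276.

\bibitem{PanMeh}
A.~Pandey and M.~L.~Mehta: {\em Gaussian ensembles of random Hermitian matrices
intermediate between orthogonal and unitary ones\/}, Commun. Math. Phys.
{\bf 87} (1983) 449.

\bibitem{Sai}
K.~Saito, T.~Nagao, S.~M\"uller and P.~Braun: {\em Semiclassical theory for
universality in quantum chaos with symmetry crossover\/} (2009),
arXiv:0906.2033.

\bibitem{Zir}
M.~R.~Zirnbauer: {\em Supersymmetry for systems with unitary disorder: circular
ensembles\/}, J. Phys. A {\bf 29} (1996) 7113.

\bibitem{MulWal}
M.~Mulase and A.~Waldron: {\em Duality of orthogonal and symplectic matrix
integrals and quaternionic Feynman graphs\/} (2002), arXiv:math-ph/0206011.

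\bibitem{BryPie}
W.~Bryc and V.~U.~Pierce: {\em Duality of real and quaternionic random
matrices\/} (2008), arXiv:0806.3695, Theorems 3.1 and 3.2.

\bibitem{Efe}
K.~Efetov: {\em Supersymmetry in Disorder and Chaos\/}, Cambridge University
Press, Cambridge (1997).

\bibitem{AndAlt}
A.~V.~Andreev and B.~L.~Altshuler: {\em Spectral statistics beyond random matrix
theory\/}, Phys. Rev. Lett. {\bf 75} (1995) 902.

\bibitem{ASA}
A.~V.~Andreev, B.~D.~Simons and B.~L.~Altshuler: {\em Energy level correlations
in disordered metals: beyond universality\/}, J. Math. Phys. {\bf 37} (1996)
4968.

\bibitem{KamMez}
A.~Kamenev and M.~M\'ezard: {\em Level correlations in disordered metals: the
replica $\sigma$-model\/} (1999), arXiv:cond-mat/9903001.

\bibitem{YurLer}
I.~V.~Yurkevich and I.~V.~Lerner: {\em Non-perturbative results for level
correlations from the replica nonlinear sigma model\/} (1999),
arXiv:cond-mat/9903025.

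\end{thebibliography}

\end{document}
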